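\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}

\title{A short disproof of the odd Hadwiger conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"uhn, Sauermann, Steiner and Wigderson showed that a graph with no odd $K_t$ minor can have chromatic number $(\frac32-o(1))t$. We give a short proof of their theorem, in which the only probabilistic tools are Markov's inequality and the union bound. The proof also gives a power saving in the error term.
\end{abstract}
\maketitle

\section{Introduction}

In 1943, Hadwiger \cite{Had} conjectured that chromatic number at least $t$ forces a $K_t$ minor. Fifty years later, Gerards and Seymour (see \cite[Section 6.5]{JT}) suggested that the minor can also be made to obey a parity condition. An \emph{odd $K_t$ minor} in a graph $G$ consists of $t$ vertex-disjoint trees in $G$, each properly colored black and white, such that any two of the trees are joined by an edge of $G$ whose ends have the same color.

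\begin{conjecture}[Odd Hadwiger conjecture]\label{conj}
Every graph $G$ with $\chi(G)\ge t$ has an odd $K_t$ minor.
\end{conjecture}

This holds for $t\le4$ by a theorem of Catlin \cite{Cat}. For general $t$, Geelen, Gerards, Reed, Seymour and Vetta \cite{GGRSV} proved that graphs with no odd $K_t$ minor are $O(t\sqrt{\log t})$-colorable, and Wood \cite{Wood}, extending an argument of Norin, has now shown that fewer than $3t$ colors suffice. The conjecture itself was refuted by K\"uhn, Sauermann, Steiner and Wigderson.

\begin{theorem}[{\cite[Theorem 1.3]{KSSW}}]\label{thm:main}
Let $\delta>0$. For all sufficiently large $t$, some graph $G$ with no odd $K_t$ minor satisfies $\chi(G)\ge(\frac32-\delta)t$.
\end{theorem}

Hadwiger's conjecture has since been disproved by OpenAI \cite{OAI}. As reported in \cite[Section 1]{Wood}, Ryan modified that construction to reach the factor $\frac32$ for ordinary minors. This gives a second route to the factor $\frac32$ for odd minors, but one that passes through the solution of a harder problem.

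The purpose of this paper is to give a short and elementary proof of Theorem~\ref{thm:main}. As in \cite{KSSW}, the graphs have independence number at most $2$. Kawarabayashi and Song \cite{KS} showed that every such graph on $n$ vertices has an odd $K_{\lceil n/3\rceil}$ minor, and \cite[Theorem 1.4]{KSSW} says that this is sharp up to an additive $o(n)$. We recover that result too, with a smaller error term.

\begin{theorem}\label{thm:alpha}
There is a constant $C>0$ such that, for all sufficiently large $n$, some $n$-vertex graph $G$ with $\alpha(G)\le2$ has no odd $K_t$ minor with $t>n/3+Cn^{54/55}$.
\end{theorem}

Two ingredients come from earlier work. The reduction to \emph{odd connected pairings}, together with the plan of excluding them by a union bound, is from \cite{KSSW}. The rule by which we overlay two triangle-free graphs, one red and one blue, is due to Hefty, Horn, King and Pfender \cite{HHKP}, who built on work of Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}. It is also the rule used in \cite{KSSW}.

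The new idea is to defeat each pairing with one red edge and one blue edge, where \cite{KSSW} uses two edges of the same color, and to let the two colors live on very different scales. The whole proof then rests on one easy property of a sparse random graph, applied twice. The random projections of \cite{KSSW} and their joint analysis are no longer needed, and neither are the two-round exposure and the concentration inequalities of Chernoff and Talagrand type.

\section{Heuristics: one edge of each color}

This section is motivation only. We want a triangle-free graph $H$ on $n$ vertices in which any $\varepsilon n$ disjoint ordered pairs include two, $(u,v)$ and $(u',v')$, such that $uu'$ and $vv'$ are both edges. The complement of $H$ will be the counterexample.

In a random graph of density $p$, two given pairs succeed with probability $p^2$. A union bound over all systems of pairs therefore needs $p^2n$ to have order at least $\log n$, and at this density almost every edge lies in a triangle. The solution in \cite{KSSW} is to overlay two blowups of smaller random graphs. A system of pairs can collapse when it is projected to one of the smaller graphs, so one must show that it never collapses in both. One must then control the dependent events that two edges of the same graph both appear and survive.

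Suppose instead that we ask for $uu'$ to be red and $vv'$ to be blue. An edge survives the overlay if its ends have no common neighbor in the other color. So we need the following.
\begin{itemize}
\item In the red graph, $uu'$ is an edge and $v,v'$ have no common neighbor.
\item In the blue graph, $vv'$ is an edge and $u,u'$ have no common neighbor.
\end{itemize}
These are the same requirement, and it involves only one edge. In a sparse random graph it has probability about $p$ rather than $p^2$, so the union bound works at densities where triangles are negligible. To meet both requirements at once, we take the red graph to be a blowup with very large parts. The red requirement then only selects the parts containing $u,v,u',v'$, and there is room inside these parts to meet the blue one.

\section{The construction}\label{sec:construction}

Call a pair of distinct vertices \emph{open} in a graph if they have no common neighbor in it. Every edge of a triangle-free graph is open. For each $N$, let $F_N$ be the triangle-free graph on $[N]$ obtained from the random graph $G(N,N^{-3/4})$ by removing all edges of all triangles.

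Let $n$ be large, put $m=\lceil n^{1/11}\rceil$, and fix any partition $[n]=V_1\cup\dots\cup V_m$ into parts of size at most $\lceil n/m\rceil$. We define three graphs on $[n]$.
\begin{itemize}
\item The \emph{red} graph $R$ is the blowup of $F_m$: it joins $u\in V_x$ to $v\in V_y$ exactly when $xy\in E(F_m)$.
\item The \emph{blue} graph $B$ is $F_n$.
\item The graph $H$ consists of those edges of $R\cup B$ that are open in $R$ and open in $B$.
\end{itemize}
Clearly $R$ and $B$ are triangle-free. So is $H$: in a triangle of $R\cup B$, one of $R$ and $B$ contains two of the edges, and the third edge is not open in that graph. Hence the complement $G=\overline H$ satisfies $\alpha(G)\le2$.

A \emph{pairing} is a set $P$ of ordered pairs of vertices whose $2|P|$ entries are all distinct. Following \cite{KSSW}, we call it an \emph{odd connected pairing} in $G$ if, for any two distinct members $(u,v)$ and $(u',v')$, we have $uu'\in E(G)$ or $vv'\in E(G)$. The next statement is a quantitative form of \cite[Theorem 3.1]{KSSW}.

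\begin{theorem}\label{thm:pairing}
With high probability, every odd connected pairing in $G$ has size $O(n^{54/55})$.
\end{theorem}

\subsection*{Organization and notation}
Section~\ref{sec:lemma} states the property of $F_N$ that we need. Section~\ref{sec:main} derives all three theorems from it, and Section~\ref{sec:random} verifies it. We write $[N]=\{1,\dots,N\}$, and $uv$ for the unordered pair $\{u,v\}$. In $G(N,p)$, each pair from $[N]$ is an edge independently with probability $p$. ``With high probability'' means with probability tending to $1$ as the number of vertices grows. Implied constants are absolute.

\section{The probabilistic lemma}\label{sec:lemma}

Call an $N$-vertex graph $F$ \emph{good} if the following holds. Whenever $P_1$ and $P_2$ are disjoint subsets of a pairing in $V(F)$, each of size at least $N^{4/5}$, there are $(u,v)\in P_1$ and $(u',v')\in P_2$ such that
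\[
uu'\in E(F)\qquad\text{and}\qquad vv'\text{ is open in }F.
\]
In particular, any $4\lceil N^{4/5}\rceil$ vertices of a good graph span an edge, since they can be arranged into two such sets $P_1$ and $P_2$.

\begin{lemma}\label{lem:good}
With high probability, $F_N$ is good.
\end{lemma}

\section{Proof of the main theorems}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:pairing}}
By Lemma~\ref{lem:good}, we may assume that $F_m$ and $B=F_n$ are good. The rest of the argument is deterministic.

Let $P$ be an odd connected pairing in $G$. The \emph{type} of $(u,v)\in P$ is the pair $(x,y)\in[m]^2$ with $u\in V_x$ and $v\in V_y$; here $x=y$ is allowed. Call a type \emph{heavy} if at least $n^{4/5}$ members of $P$ have that type. Call two types $(x,y)$ and $(x',y')$ \emph{disjoint} if $\{x,y\}\cap\{x',y'\}=\varnothing$.

\begin{claim}
There are no disjoint heavy types $(x,y)$ and $(x',y')$ such that $xx'\in E(F_m)$ and $yy'$ is open in $F_m$.
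\end{claim}

\begin{proof}
Suppose there are. Apply the goodness of $B$ to the members of $P$ of these two types, with every pair reversed. We obtain $(u,v)\in P$ of type $(x,y)$ and $(u',v')\in P$ of type $(x',y')$ such that
\[
vv'\in E(B)\qquad\text{and}\qquad uu'\text{ is open in }B.
\]
Since $R$ is the blowup of $F_m$, the assumptions on $xx'$ and $yy'$ give
\[
uu'\in E(R)\qquad\text{and}\qquad vv'\text{ is open in }R.
\]
As $R$ and $B$ are triangle-free, $uu'$ is also open in $R$, and $vv'$ is also open in $B$. Thus $uu'$ and $vv'$ are both edges of $H$. Neither is an edge of $G$, contrary to the choice of $P$.
\end{proof}

Let $M$ be a maximal family of pairwise disjoint heavy types, and put $\ell=\lceil m^{4/5}\rceil$. The types $(x,y)\in M$ with $x\ne y$ form a pairing in $[m]$. There are fewer than $2\ell$ of them, since otherwise the goodness of $F_m$ would contradict the claim. There are also fewer than $4\ell$ types of the form $(x,x)$ in $M$. Otherwise two of them, $(x,x)$ and $(x',x')$, would satisfy $xx'\in E(F_m)$. This edge is open because $F_m$ is triangle-free, which again contradicts the claim.

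So the set $X\subseteq[m]$ of all entries of types in $M$ has size at most $8\ell$. By maximality of $M$, every heavy type has an entry in $X$. Hence every member of $P$ of heavy type uses a vertex of $\bigcup_{x\in X}V_x$. No vertex is used twice, so there are at most $8\ell\lceil n/m\rceil$ such members. The types that are not heavy account for at most $m^2n^{4/5}$ members. Therefore
\[
|P|\le 8\ell\lceil n/m\rceil+m^2n^{4/5}=O\big(nm^{-1/5}+m^2n^{4/5}\big)=O(n^{54/55}),
\]
as required.\qed

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:alpha}}
These deductions are essentially those of \cite[Section 5.3]{KSSW}.

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
By Theorem~\ref{thm:pairing}, there is an $n$-vertex graph $G$ with $\alpha(G)\le 2$ whose largest odd connected pairing has size $s=O(n^{54/55})$. Consider an odd $K_t$ minor in $G$. At most $n/3$ of its trees have three or more vertices. The trees with two vertices, each listed with its white vertex first, form an odd connected pairing, so there are at most $s$ of them. The trees with one vertex form a clique. Every pairing inside a clique is an odd connected pairing, so there are at most $2s+1$ of these. Altogether $t\le n/3+3s+1$.
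\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $t$, take the graph $G$ of Theorem~\ref{thm:alpha} with $n=\lfloor 3t-9Ct^{54/55}\rfloor$. It has no odd $K_t$ minor, because
\[
n/3+Cn^{54/55}\le t-3Ct^{54/55}+C(3t)^{54/55}<t.
\]
Since $\alpha(G)\le2$, we have $\chi(G)\ge n/2=\frac32t-O(t^{54/55})$, which exceeds $(\frac32-\delta)t$ for large $t$.
\end{proof}

\section{Properties of the random graph}\label{sec:random}

It remains to prove Lemma~\ref{lem:good}. We use the deletion method of Erd\H os \cite{Erd}, together with the observation that the events ``$uu'$ is an edge'' and ``$vv'$ is open'' depend on disjoint sets of potential edges.

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Put $p=N^{-3/4}$ and $k=\lceil N^{4/5}/2\rceil$, and let $\Gamma\sim G(N,p)$ be the graph from which $F_N$ is obtained. In $\Gamma$, the expected number of pairs that are not open is at most $N^3p^2=N^{3/2}=o(k^2)$. The expected number of vertices lying in triangles is at most $N^3p^3=N^{3/4}=o(N^{4/5})$. By Markov's inequality, with high probability
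\begin{enumerate}
\item[(i)] at most $k^2/2$ pairs are not open in $\Gamma$, and
\item[(ii)] at most $N^{4/5}/2$ vertices lie in triangles of $\Gamma$.
\end{enumerate}

For a sequence $(u_i,v_i,u_i',v_i')_{i\in[k]}$ of $4k$ distinct vertices, let
\[
S=\{(i,j)\in[k]^2: v_iv_j'\text{ is open in }\Gamma\}.
\]
Call the sequence \emph{bad} if $|S|\ge k^2/2$ and $u_iu_j'\notin E(\Gamma)$ for all $(i,j)\in S$. Given a sequence, reveal all potential edges that contain some $v_i$ or some $v_j'$. This determines $S$, and reveals none of the $k^2$ distinct pairs $u_iu_j'$. So the sequence is bad with probability at most $(1-p)^{k^2/2}$. As $pk\ge N^{1/20}/2$, the probability that some sequence is bad is at most
\[
N^{4k}(1-p)^{k^2/2}\le\exp\big(k(4\log N-pk/2)\big)=o(1).
\]

Assume now that (i) and (ii) hold and that no sequence is bad. Let $P_1$ and $P_2$ be as in the definition of a good graph. By (ii), we can choose $k$ members $(u_i,v_i)$ of $P_1$ such that no $u_i$ lies in a triangle of $\Gamma$. Choose any $k$ members $(u_j',v_j')$ of $P_2$. The resulting sequence has $|S|\ge k^2/2$ by (i). It is not bad, so for some $i$ and $j$ we have $u_iu_j'\in E(\Gamma)$ with $v_iv_j'$ open in $\Gamma$. The edge $u_iu_j'$ lies in no triangle, so it belongs to $F_N$. The pair $v_iv_j'$ remains open in the subgraph $F_N$. Hence $F_N$ is good.
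\end{proof}

\section{Concluding remarks}

Let $f(n)$ be the largest $t$ such that every $n$-vertex graph $G$ with $\alpha(G)\le2$ has an odd $K_t$ minor. Kawarabayashi, Wood and Yip \cite[Section 3]{KWY} show that such a graph has an odd clique minor of order at least $(n+\omega(G))/3$, where $\omega(G)$ is its clique number. Moreover $\omega(G)=\Omega(\sqrt{n\log n})$ by a theorem of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. Together with Theorem~\ref{thm:alpha}, this gives
\[
\Omega\big(\sqrt{n\log n}\big)\le f(n)-\frac n3\le O\big(n^{54/55}\big).
\]
We have not optimized the exponent $54/55$, and it would be interesting to know the true order of the difference.

Like the proof in \cite{KSSW}, our bound on pairings does not use that the two vertices of a pair are adjacent in $G$. As explained in \cite[Section 8]{KSSW}, an argument for ordinary minors has to use this adjacency. The present method therefore does not by itself give a shorter disproof of Hadwiger's conjecture.

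\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.

\bibitem{CJMS} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, A new lower bound for the Ramsey numbers $R(3,k)$, arXiv:2505.13371, 2025.

\bibitem{Cat} P. A. Catlin, Haj\'os' graph-coloring conjecture: variations and counterexamples, \emph{J. Combin. Theory Ser. B} 26 (1979), 268--274.

\bibitem{Erd} P. Erd\H os, Graph theory and probability, \emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{GGRSV} J. Geelen, B. Gerards, B. Reed, P. Seymour and A. Vetta, On the odd-minor variant of Hadwiger's conjecture, \emph{J. Combin. Theory Ser. B} 99 (2009), 20--29.

\bibitem{Had} H. Hadwiger, \"Uber eine Klassifikation der Streckenkomplexe, \emph{Vierteljschr. Naturforsch. Ges. Z\"urich} 88 (1943), 133--142.

\bibitem{HHKP} Z. Hefty, P. Horn, D. King and F. Pfender, Improving $R(3,k)$ in just two bites, arXiv:2510.19718, 2025.

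\bibitem{JT} T. R. Jensen and B. Toft, \emph{Graph Coloring Problems}, Wiley, New York, 1995.

\bibitem{KS} K. Kawarabayashi and Z.-X. Song, Some remarks on the odd Hadwiger's conjecture, \emph{Combinatorica} 27 (2007), 429--438.

\bibitem{KWY} K. Kawarabayashi, D. R. Wood and J. H. Yip, Independence number and odd dominating models, arXiv:2611.11205, 2026.

\bibitem{KSSW} M. K\"uhn, L. Sauermann, R. Steiner and Y. Wigderson, Disproof of the odd Hadwiger conjecture, arXiv:2512.20392, 2025.

\bibitem{OAI} OpenAI, A counterexample to Hadwiger's conjecture, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Wood} D. R. Wood, Hadwiger's conjecture and chordal partitions, arXiv:2612.31855, 2026.

\end{thebibliography}

\end{document}
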